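\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\calS}{\mathcal S}
\newcommand{\Scl}{\mathcal S^{\rm cl}}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\spec}{\operatorname{spec}}

\title{On the inverse eigenvalue problem for random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A symmetric matrix with graph $G$ and the strong spectral property (SSP) has at most $|E(G)|$ pairs of equal eigenvalues. We prove that for almost all graphs this is asymptotically the only restriction on its spectrum. For fixed $p$ and $\varepsilon$, with probability tending to one, the random graph $G(n,p)$ realizes with the SSP every spectrum whose multiplicities satisfy $\sum m_i^2\le(p-\varepsilon)n^2$, and none with $\sum m_i^2\ge(p+\varepsilon)n^2$. The values and the order of the eigenvalues play no role. The same threshold holds for sparse random graphs, under a bound on the largest multiplicity. In particular, almost every graph admits a matrix with at most three distinct eigenvalues.
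\end{abstract}

\noindent{\bf Keywords:} Inverse eigenvalue problem; Strong spectral property; Multiplicity list; Random graph

\medskip
\noindent{\bf AMS subject classifications:} 05C50, 05C80, 15A18, 15A29.

\section{Introduction}

For a simple graph $G$ on $n$ vertices, let $\calS(G)$ consist of the real symmetric $n\times n$ matrices whose nonzero off-diagonal entries are exactly in the positions of the edges of $G$. The inverse eigenvalue problem of $G$ (IEP-$G$) is to describe the spectra of these matrices. Any $n$ distinct real numbers occur \cite{MS}, so the difficulty lies in repeated eigenvalues. One has to decide which multiplicities are possible, and whether they force relations among the eigenvalues.

Complete answers are known for some structured families, such as paths, cycles, complete graphs and generalized stars, and for graphs of order at most five; see \cite{book,minors}. Lin, Oblak and \v{S}migoc \cite{block} found many multiplicity lists that can be realized with arbitrary eigenvalues on blowups and block graphs. For trees, on the other hand, multiplicities can restrict the eigenvalues severely \cite{trees}. All these graphs are far from typical. For the random graph $G(n,p)$, the published results that we know of concern a single eigenvalue. Hall, Hogben, Martin and Shader \cite{HHMS} placed the expected minimum rank of $G(n,1/2)$ between $0.146n$ and $(0.5+o(1))n$. The upper bound rests on a theorem of Lov\'asz, Saks and Schrijver \cite{LSS}. That theorem, like Hall's Delta Theorem \cite{Hall}, provides one eigenvalue of multiplicity about $pn$ and gives no control over the others.

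The main general tool for the IEP-$G$ is the strong spectral property (SSP) of Barrett et al.\ \cite{SSP}. If a matrix in $\calS(G)$ with multiplicities $m_1,\dots,m_q$ has the SSP, then
\begin{equation}\label{eq:count}
\sum_{i=1}^q\binom{m_i}{2}\le |E(G)|,\qquad\text{that is,}\qquad \sum_{i=1}^q m_i^2\le n+2|E(G)|.
\end{equation}
We show that for almost all graphs this condition is also sufficient, up to a factor $1+o(1)$. Theorem~\ref{thm:dense} states that for fixed $p$, a typical $G(n,p)$ realizes with the SSP \emph{every} spectrum with
\[\sum_i m_i^2\le(p-\varepsilon)n^2 .\]
Thus the IEP-$G$ for matrices with the SSP is solved asymptotically for almost all graphs. Theorem~\ref{thm:sparse} gives the same threshold when $\log n/n\ll p\ll1/\log n$, provided that no single multiplicity is very large.

Section~\ref{sec:assemble} shows how to perturb a direct sum of matrices to a matrix in $\calS(G)$ with the same spectrum. The first-order part of the argument follows the SSP with respect to a supergraph \cite{block}, the Matrix Liberation Lemma \cite{minors}, and its version for direct sums \cite{liberation}. The new part allows some pairs of summands to fail the first-order condition. Such a failure is repaired at second order, through other summands.

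Section~\ref{sec:cliques} verifies the hypotheses for generic matrices on cliques. Genericity on the orthogonal group was used for joins of graphs in \cite{joins}. Here we combine it with averaging over permutations, which lets eigenvalues of very different multiplicities share the edges almost without waste. Both tools are applied to random graphs in Section~\ref{sec:random}.

\subsection{Preliminaries}

A \emph{spectrum} is a finite multiset of real numbers. A multiplicity list is \emph{spectrally arbitrary} for $G$ if every spectrum with these multiplicities occurs in $\calS(G)$. The closure $\Scl(G)$ of $\calS(G)$ is a linear space of dimension $n+|E(G)|$. For a spectrum $\Sigma$ and a set $B$ with $|B|=|\Sigma|$, let $\E(B,\Sigma)$ be the set of symmetric matrices indexed by $B$ with spectrum $\Sigma$. It is an orbit of the special orthogonal group, so it is a connected real-analytic manifold.

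A matrix $A\in\calS(G)$ has the \emph{SSP} if $X=O$ is the only symmetric matrix that commutes with $A$ and vanishes on the diagonal and on the edges of $G$. Equivalently, $\Scl(G)$ and $\E(V(G),\spec A)$ intersect transversally at $A$ \cite{SSP}. The second manifold has codimension $\sum\binom{m_i+1}{2}$, and this gives \eqref{eq:count}. We say that $G$ \emph{strongly realizes} $\Lambda$ if some matrix in $\calS(G)$ with spectrum $\Lambda$ has the SSP.

\begin{theorem}[\cite{SSP}]\label{thm:super}
If a spanning subgraph of $G$ strongly realizes $\Lambda$, then so does $G$.
\end{theorem}

For a symmetric matrix $A$, let $P_\lambda(A)$ be the orthogonal projection onto $\ker(A-\lambda I)$, and put $R_\lambda(A)=\sum_{\mu\ne\lambda}(\mu-\lambda)^{-1}P_\mu(A)$. On $\E(B,\Sigma)$ both are polynomials in $A$.

A property holds \emph{generically} on a connected real-analytic manifold if it holds outside the zero set of an analytic function that is not identically zero. Finitely many generic properties hold simultaneously on a dense open set. If a matrix with analytic entries has rank at least $\rho$ at one point, then it has rank at least $\rho$ generically.

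We write a.a.s.\ for ``with probability tending to one as $n\to\infty$'', and we use the standard Chernoff bounds \cite[Chapter~2]{JLR}.

\section{Assembling diagonal blocks}\label{sec:assemble}

Let $B,B'$ be disjoint sets of vertices of a graph $G$, and let $A,A'$ be symmetric matrices indexed by $B,B'$. In the space of $B\times B'$ matrices put
\[\T(A,A')=\{M:AM=MA'\},\qquad \pi(M)=\sum_\lambda P_\lambda(A)\,M\,P_\lambda(A').\]
Then $\pi$ is the orthogonal projection onto $\T(A,A')$. Let $\mathcal L(B,B')$ be the space of matrices supported on the edges between $B$ and $B'$, and put $\K(A,A')=\mathcal L(B,B')\cap\ker\pi$.

\begin{definition}
The pair $(A,A')$ is \emph{rigid} if $\pi(\mathcal L(B,B'))=\T(A,A')$. Equivalently, no nonzero $M\in\T(A,A')$ vanishes on all edges between $B$ and $B'$. The pair is \emph{firmly rigid} if it is rigid and remains so when any one edge of $G$ is deleted.

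Let $C$ be a symmetric matrix indexed by a set disjoint from $B\cup B'$. We say that $C$ \emph{mediates} between $A$ and $A'$ if $(A,C)$ and $(A',C)$ are rigid and the matrices
\[\beta_C(X,Y)=\sum_\lambda P_\lambda(A)\,X\,R_\lambda(C)\,Y^\top P_\lambda(A'),\qquad X\in\K(A,C),\ Y\in\K(A',C),\]
span $\T(A,A')$.
\end{definition}

All these spaces split along direct sums. So $(\bigoplus_s A_s,A')$ is rigid if and only if every $(A_s,A')$ is, and the same holds for firm rigidity. Also, if $C$ mediates between every $A_s$ and every $A'_t$, then it mediates between $\bigoplus_s A_s$ and $\bigoplus_t A'_t$.

\begin{lemma}\label{lem:generic}
Let $A$, $A'$ and $C$ range over connected analytic manifolds of symmetric matrices, on each of which the spectrum is constant. If $(A,A')$ is rigid at one point, then it is rigid generically. If $C$ mediates between $A$ and $A'$ at one point, then it does so generically.
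\end{lemma}

\begin{proof}
Rigidity means that the linear map sending $M$ to $AM-MA'$ and to the entries of $M$ on the edges is injective. This is a rank condition.

For the second claim, consider the pair $(A,C)$. Let $S$ be the restriction of its projection $\pi$ to the corresponding space $\mathcal L$, and put $\Gamma=SS^*+\mathrm{id}-\pi$. The pair is rigid exactly when $\det\Gamma\ne0$. In that case $\K(A,C)$ is the image of $(\det\Gamma)(\mathrm{id}-S^*\Gamma^{-1}S)$, and this operator is polynomial in $A$ and $C$. The same applies to $(A',C)$. Since $\dim\T(A,A')$ is constant, the spanning condition is again a rank condition on a matrix with polynomial entries.
\end{proof}

Firm rigidity is a finite list of rigidity statements, and the lemma applies to each of them separately.

\begin{theorem}\label{thm:assemble}
Let $B_1,\dots,B_N$ partition $V(G)$, and let $A_i\in\calS(G[B_i])$ have the SSP. Suppose that each pair $\{i,j\}$ is labeled good or bad, that $\{1,\dots,N\}$ is partitioned into clusters, and that the following hold for some integers $c$ and $\Delta$.
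\begin{enumerate}
\item[(a)] If $\{i,j\}$ is good, then $(A_i,A_j)$ is firmly rigid. If it is bad, then $\dim\T(A_i,A_j)\le\Delta$.
\item[(b)] No cluster contains a bad pair.
\item[(c)] If $I$ is a cluster and $j\notin I$, then $\{i,j\}$ is bad for at most $c$ indices $i\in I$. For each such $i$ there are at least $c\Delta+1$ indices $l\in I$ such that $\{i,l\}$ and $\{j,l\}$ are good and $A_l$ mediates between $A_i$ and $A_j$.
\end{enumerate}
Then $G$ strongly realizes the spectrum $\Lambda$ of $A_0=A_1\oplus\dots\oplus A_N$.
\end{theorem}

\begin{proof}
Write $P_\lambda=P_\lambda(A_0)$, $Q_\lambda=I-P_\lambda$ and $R_\lambda=R_\lambda(A_0)$. Let $\mathcal C$ be the space of symmetric matrices that commute with $A_0$. For a small symmetric matrix $W$ define $\Phi(W)\in\mathcal C$ by
\[\Phi(W)=\sum_\lambda\Big(P_\lambda WP_\lambda-P_\lambda WQ_\lambda\big(Q_\lambda(A_0+W-\lambda I)Q_\lambda\big)^{-1}Q_\lambda WP_\lambda\Big).\]
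The sum is over the distinct eigenvalues, and the inverse is taken on the range of $Q_\lambda$. The term for $\lambda$ is a Schur complement of $A_0+W-\lambda I$. Hence $\Phi(W)=O$ if and only if $\spec(A_0+W)=\Lambda$. If the derivative $D\Phi(W)$ at such a zero maps $\Scl(G)$ onto $\mathcal C$, then $\Scl(G)$ and $\E(V(G),\Lambda)$ intersect transversally at $A_0+W$. Moreover,
\[\Phi(W)=\Pi(W)-\Theta(W)+O(\|W\|^3),\]
where $\Pi(W)=\sum_\lambda P_\lambda WP_\lambda$ and $\Theta(W)=\sum_\lambda P_\lambda WR_\lambda WP_\lambda$.

We regard matrices as $N\times N$ block matrices, and call the $(i,j)$-block bad if $\{i,j\}$ is bad. An edge is \emph{crossing} if it joins two different sets $B_i$. (If there is no crossing edge, ignore the restrictions that involve one.) Let $\mathcal V$ be the space of matrices in $\Scl(G)$ whose bad blocks are zero. By (a) and the SSP of the $A_i$, the image $\Pi(\mathcal V)$ consists of all elements of $\mathcal C$ whose bad blocks are zero. This remains true if we require the entry on one crossing edge to vanish.

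Let $\mathcal U$ be the space of symmetric matrices $U$ with $U_{ij}\in\K(A_i,A_j)$ for good pairs and all other blocks zero. For $U\in\mathcal U$ we have $\Pi(U)=O$, and for $i\ne j$,
\[\Theta(U)_{ij}=\sum_{l\neq i,j}\beta_{A_l}(U_{il},U_{jl}).\]
Let $\mathcal U_0\subseteq\mathcal U$ consist of the matrices supported inside the clusters. By (b), the bad blocks of $\Theta(U)$ vanish for every $U\in\mathcal U_0$.

\medskip
\emph{Claim. For generic $U\in\mathcal U_0$ and every crossing edge $e$, the bad blocks of $D\Theta(U)U'$ take all values in $\bigoplus_{\{i,j\}\text{ bad}}\T(A_i,A_j)$ as $U'$ ranges over the matrices in $\mathcal U$ that vanish on $e$.}

\medskip
We only use matrices $U'$ supported between different clusters. For $i$ and $j$ in different clusters $I$ and $J$,
\[(D\Theta(U)U')_{ij}=\sum_{l\in I\setminus\{i\}}\beta_{A_l}(U_{il},U'_{jl})+\sum_{l\in J\setminus\{j\}}\beta_{A_l}(U'_{il},U_{jl}).\]
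This involves only the part of $U'$ between $I$ and $J$, so the map splits over the pairs $\{I,J\}$. Surjectivity is a rank condition, so it suffices to find one suitable $U$ for each choice of $I$, $J$ and $e$. Take $U$ supported inside $I$. Then the second sum vanishes, and the map splits further over $j\in J$. For the same reason as before, it suffices to find one such $U$ for each $j$.

For each $i\in I$ with $\{i,j\}$ bad, we build a basis of $\T(A_i,A_j)$ out of matrices $\beta_{A_l}(X_l,Y_l)$, one matrix at a time. Each step uses a new index $l$ as in (c), such that $e$ does not join $B_l$ to $B_j$. Such an index is available because there are at most $c\Delta$ steps over all $i$. It supplies a matrix outside the current span because $A_l$ mediates. Put $U_{il}=X_l$ and $U_{li}=X_l^\top$ for the pairs $(i,l)$ that were used, and let the other blocks of $U$ be zero. The direction $U'$ with $U'_{jl}=Y_l$ then produces $\beta_{A_l}(X_l,Y_l)$ in the block $(i,j)$, and zero in the other bad blocks $(i',j)$. This proves the claim.

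Fix $U$ as in the claim, and choose $V\in\mathcal V$ with $\Pi(V)=\Theta(U)$. On $\mathbb R\times\mathcal U\times\mathcal V$, the function
\[\Psi(t,\tilde U,\tilde V)=t^{-2}\Phi(t\tilde U+t^2\tilde V)\]
extends analytically to $t=0$, where it equals $\Pi(\tilde V)-\Theta(\tilde U)$. It vanishes at $(0,U,V)$. Its derivative in $(\tilde U,\tilde V)$ at this point is onto $\mathcal C$, even when restricted to directions that vanish on a given crossing edge. The implicit function theorem gives zeros $(t,U_t,V_t)$ that tend to $(0,U,V)$. Fix a small $t>0$ and put $W=tU_t+t^2V_t$. Then $\Phi(W)=O$, and $D\Phi(W)$ maps $\Scl(G-e)$ onto $\mathcal C$ for every crossing edge $e$. Also, $A_0+W$ is nonzero on all edges inside the sets $B_i$.

Near $W$, the zeros of $\Phi$ in $\Scl(G)$ form a manifold with tangent space $\Scl(G)\cap\ker D\Phi(W)$. For each crossing edge $e$ this space contains a matrix that is nonzero on $e$, because $\Scl(G-e)$ is already mapped onto $\mathcal C$. Hence it contains a matrix that is nonzero on all crossing edges. Moving a short distance along the manifold in this direction, we reach a zero $W'$ with $A_0+W'\in\calS(G)$, at which $D\Phi(W')$ still maps $\Scl(G)$ onto $\mathcal C$. So $A_0+W'$ has spectrum $\Lambda$ and the SSP.
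\end{proof}

\section{Generic matrices on cliques}\label{sec:cliques}

On a clique every symmetric matrix is allowed, so we may choose a generic one with a given spectrum. We show that two such matrices form a rigid pair when the edges between the cliques look random and are only slightly more numerous than the dimension of $\T$.

Throughout this section $0<\varepsilon<p<1$ are fixed. Let $\Lambda$ be a spectrum of size $n$ in which $\lambda$ has multiplicity $\alpha_\lambda n$, and assume that
\[\sum_\lambda\alpha_\lambda^2\le p-\varepsilon .\]
Put $p_0=p-\varepsilon/2$ and $\gamma=\min\{\varepsilon/8,(1-\sqrt p)/3\}$. Then $\alpha_\lambda\le1-3\gamma$ and $p-\varepsilon\le(1-2\gamma)(p_0-\varepsilon/4)$. We can therefore fix an integer $k=k(p,\varepsilon)$ so large that $h=\lceil(1-2\gamma)k\rceil$ and $d=\lfloor(p_0-\varepsilon/8)k\rfloor$ satisfy
\begin{gather}
(1-3\gamma)(k+1)+4\le h\le(1-\tfrac32\gamma)k,\label{eq:k1}\\
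(p-\varepsilon)(k+1)^2+8(k+1)\le hd,\label{eq:k2}\\
\Pr\big(\mathrm{Bin}(k,p_0)\ge d\big)\ge1-\gamma/2.\label{eq:k3}
\end{gather}

A submultiset $\Sigma$ of $\Lambda$ is \emph{$b$-balanced} if each $\lambda$ occurs in it at most $\alpha_\lambda|\Sigma|+b$ times. To \emph{deal} a multiset into $g$ parts, list it with equal elements consecutive and hand the elements out cyclically. The sizes of the parts differ by at most one. If $\Sigma$ is $b$-balanced, then each part is $(2+b/g)$-balanced. In particular, dealing $\Lambda$ gives $2$-balanced parts, and dealing a $4$-balanced spectrum into at least two parts gives $4$-balanced parts.

A \emph{cell} is a set of $k$ or $k+1$ vertices. A set $B$ with $|B|\ge k^2$ can be \emph{divided} into $\lfloor|B|/k\rfloor$ cells. Their sizes are the same as those obtained by dealing a multiset of size $|B|$ into that many parts.

\begin{definition}
Let $a$ be a cell and let $B$ be a set of vertices disjoint from it. We call $B$ \emph{rich} for $a$ if, for every $S\subseteq a$, at least
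\[(1-\gamma/2)\,p_0^{|S|}(1-p_0)^{|a|-|S|}\,|B|\]
vertices of $B$ have exactly $S$ as their set of neighbors in $a$.
\end{definition}

\begin{lemma}\label{lem:cell}
There is $K_0=K_0(p,\varepsilon)$ with the following property. Let $B$ be rich for a cell $a$, where $|B|\ge K_0$, and let $B^*\subseteq B$ omit at most two vertices. Let $\Sigma$ and $\Sigma'$ be $4$-balanced spectra of sizes $|B^*|$ and $|a|$. Then a generic pair $(A,A')\in\E(B^*,\Sigma)\times\E(a,\Sigma')$ is firmly rigid.
\end{lemma}

\begin{proof}
Fix an edge $e$. By Lemma~\ref{lem:generic}, it suffices to find one pair that is rigid in $G-e$.

\emph{A template.} Write $\Sigma'=\{\lambda(v):v\in a\}$ and put $d_v=\lfloor\alpha_{\lambda(v)}(k+1)\rfloor+4$. In any $4$-balanced spectrum of size $k$ or $k+1$, the value $\lambda(v)$ occurs at most $d_v$ times. Since $\Sigma'$ is $4$-balanced,
\[\sum_{v\in a}\alpha_{\lambda(v)}\le\sum_\lambda\alpha_\lambda\big(\alpha_\lambda(k+1)+4\big)\le(p-\varepsilon)(k+1)+4 .\]
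So \eqref{eq:k1} and \eqref{eq:k2} give $d_v\le h$ and $\sum_v d_v\le hd$. Deal the multiset that has $d_v$ copies of each $v$ into $h$ parts, and enlarge the parts to size $d$. We obtain $d$-element sets $T_1,\dots,T_h\subseteq a$ such that each $v$ lies in at least $d_v$ of them.

Let $\sigma$ be a permutation of $a$. Say that a cell $F\subseteq B^*$ has \emph{type} $\sigma$ if it contains distinct vertices $w_1,\dots,w_h$ such that $w_s$ is adjacent in $G-e$ to all of $\sigma(T_s)$. Let $F$ be such a cell and let $\Sigma_F$ be a $4$-balanced spectrum of size $|F|$. We claim that a generic pair $(A_F,A')\in\E(F,\Sigma_F)\times\E(a,\Sigma')$ is rigid in $G-e$.

Take $A'$ diagonal, with $\lambda(v)$ in position $\sigma(v)$. Take $A_F$ such that no eigenvector for an eigenvalue of multiplicity $m$ vanishes in $m$ coordinates. For a given eigenvalue and given coordinates, this is a rank condition satisfied by a suitable diagonal matrix, so a generic $A_F$ will do. Suppose that $A_FM=MA'$ and that $M$ vanishes on the edges of $G-e$. Column $\sigma(v)$ of $M$ lies in $\ker(A_F-\lambda(v)I)$ and has at least $d_v$ zero entries, so it is zero. Thus this pair is rigid, and the claim follows from Lemma~\ref{lem:generic}.

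The diagonal matrix used here depends on $\sigma$, but a generic $A'$ works for all $\sigma$ at once. This allows us to average over $\sigma$.

\emph{Averaging.} We divide $B^*$ into $g=\lfloor|B^*|/k\rfloor$ cells, each of which has a type. Prescribe the $g$ types so that each permutation is used at most $g/|a|!+1$ times. Put $f=\binom{|a|}{d}$. For a given $s$ and a given $d$-set $D\subseteq a$, exactly $|a|!/f$ permutations map $T_s$ to $D$. By \eqref{eq:k1}, the number of vertices $w_s$ that are required to be adjacent to all of $D$ is therefore at most
\[h(g+|a|!)/f\le(1-\tfrac32\gamma)|B|/f+h(k+1)!.\]
For each $S\subseteq a$ with $|S|\ge d$, assign the vertices of $B$ whose neighborhood in $a$ is $S$ to the $d$-subsets of $S$, as evenly as possible. By richness and symmetry, each $D$ receives at least
\[(1-\gamma/2)\Pr\big(\mathrm{Bin}(|a|,p_0)\ge d\big)\,|B|/f-2^{k+1}\ge(1-\gamma)|B|/f-2^{k+1}\]
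vertices, where we used \eqref{eq:k3}. For large $K_0$ this exceeds the requirement, even after we exclude the vertices of $B\setminus B^*$ and the ends of $e$. So the vertices $w_s$ of all $g$ cells can be chosen distinct. Since $h\le k$, we can complete the cells with the remaining vertices of $B^*$.

Deal $\Sigma$ into spectra $\Sigma_F$ for these cells. By the claim, a generic choice of $A'$ and of the matrices $A_F$ makes every pair $(A_F,A')$ rigid in $G-e$. Then $(\bigoplus_F A_F,A')$ is the required pair.
\end{proof}

We may assume that $K_0\ge k^2+2$ and $K_0\ge1/\gamma$. Then every $2$-balanced spectrum of size at least $K_0$ has at least two distinct values.

\begin{lemma}\label{lem:blocks}
Let $B,B',B''$ be disjoint sets of at least $K_0$ vertices, with $B$ and $B'$ divided into cells. Let $A$, $A'$ and $C$ be generic symmetric matrices on these sets with given $2$-balanced spectra.
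\begin{enumerate}
\item[(i)] If $B''$ is rich for every cell of $B$, then $(A,C)$ is firmly rigid.
\item[(ii)] Suppose that $B''$ is rich for every cell of $B$ and of $B'$. Suppose also that for all cells $a\subseteq B$ and $a'\subseteq B'$, two vertices of $B''$ are adjacent to all of $a\cup a'$. Then $C$ mediates between $A$ and $A'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Deal the spectra of $A$ and $A'$ among their cells. By Lemma~\ref{lem:generic}, it suffices to prove each statement for one choice of matrices. We take $A=\bigoplus_a A_a$ and $A'=\bigoplus_{a'}A_{a'}$, with the summands and $C$ generic. Part (i) then follows from Lemma~\ref{lem:cell}.

For (ii), we must show that $C$ mediates between $A_a$ and $A_{a'}$ for all $a,a'$. By Lemma~\ref{lem:generic} again, it suffices to exhibit one triple $(A_a,A_{a'},C)$ for each pair of cells. Let $w,w'\in B''$ be adjacent to all of $a\cup a'$, and let $\mu\ne\mu'$ be two of the prescribed eigenvalues of $C$. Take $C=(\mu)\oplus(\mu')\oplus C^*$, where the first two summands are indexed by $w$ and $w'$. The spectrum of $C^*$ is $4$-balanced. So Lemma~\ref{lem:cell} lets us make both $(A_a,C^*)$ and $(A_{a'},C^*)$ rigid. Then $(A_a,C)$ and $(A_{a'},C)$ are rigid too.

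Let $x$ and $y$ be eigenvectors of $A_a$ and $A_{a'}$ for a common eigenvalue $\lambda$. By symmetry we may assume $\lambda\ne\mu$. With $\mathbf e_w$ the coordinate vector of $w$, we have $X=x\mathbf e_w^\top\in\K(A_a,C)$ and $Y=y\mathbf e_w^\top\in\K(A_{a'},C)$, and
\[\beta_C(X,Y)=(\mu-\lambda)^{-1}xy^\top.\]
These matrices span $\T(A_a,A_{a'})$.
\end{proof}

\section{Random graphs}\label{sec:random}

\begin{theorem}\label{thm:dense}
Let $0<\varepsilon<p<1$ be fixed. A.a.s.\ the graph $G=G(n,p)$ has the following properties, simultaneously for all spectra $\Lambda$ of size $n$. Here $m_1,\dots,m_q$ are the multiplicities in $\Lambda$.
\begin{enumerate}
\item[(i)] If $\sum m_i^2\le(p-\varepsilon)n^2$, then $G$ strongly realizes $\Lambda$. In particular, $\{m_1,\dots,m_q\}$ is spectrally arbitrary for $G$.
\item[(ii)] If $\sum m_i^2\ge(p+\varepsilon)n^2$, then $G$ does not strongly realize $\Lambda$.
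\end{enumerate}
\end{theorem}

\begin{proof}
Part (ii) follows from \eqref{eq:count}, since $2|E(G)|=(p+o(1))n^2$ a.a.s. For (i) we use the constants of Section~\ref{sec:cliques} and put $\delta=\varepsilon/2$. As $\delta+p_0=p$, we may assume that $G$ contains the union of independent random graphs $G_1=G(n,\delta)$ and $G_2=G(n,p_0)$. We first establish some properties of these graphs that do not involve $\Lambda$.

\emph{Cliques.} Put $K=\lfloor\log n/(2\log(1/\delta))\rfloor$ and $N=\lfloor n/K\rfloor$, so that $\delta^K\ge n^{-1/2}$. We claim that a.a.s.\ the vertices can be partitioned into $N$ cliques $B_1,\dots,B_N$ of $G_1$, each of size $K$ or $K+1$.

Split the vertices into $K$ layers of size $N$ and one layer of size less than $K$. Start from the singletons of the first layer, and add one layer at a time by matching its vertices to the current cliques. A vertex can extend a given clique with probability $\rho\ge n^{-1/2}$, and these events are independent of one another and of the earlier rounds. By Hall's theorem, a random $N\times N$ bipartite graph with edge probability $\rho$ has no perfect matching with probability at most
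\[\sum_{s=1}^N\binom Ns\binom N{s-1}(1-\rho)^{s(N-s+1)}\le2\sum_{u\ge1}\big(N^2e^{-\rho N/2}\big)^u=o(1/K).\]
The same bound covers the smaller last layer. This proves the claim.

\emph{Clusters.} Before exposing $G_2$, divide each $B_i$ into cells, and partition $\{1,\dots,N\}$ into \emph{teams} of size between $K^3$ and $2K^3$. Let $H$ be the spanning subgraph of $G$ formed by the cliques $B_i$ and the edges of $G_2$. From now on adjacency refers to $H$.

Call $\{i,j\}$ \emph{good} if each of $B_i$ and $B_j$ is rich for every cell of the other, and \emph{bad} otherwise. Say that $l\notin\{i,j\}$ \emph{serves} $\{i,j\}$ if $\{i,l\}$ and $\{j,l\}$ are good and, for all cells $a\subseteq B_i$ and $a'\subseteq B_j$, two vertices of $B_l$ are adjacent to all of $a\cup a'$.

Since $k$ is fixed and $K=\Theta(\log n)$, the Chernoff bound gives a constant $\theta>0$ such that, for large $n$, a given pair is bad with probability at most $n^{-\theta}$, and a given $l$ fails to serve a given pair with probability at most $n^{-\theta}$. Different pairs are bad independently. For a fixed pair $\{i,j\}$, different indices $l$ fail independently. Put $c=\lceil5/\theta\rceil$. Then $(4K^6n^{-\theta})^c=o(n^{-4})$, and a union bound shows that a.a.s.\ every team has these properties:
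\begin{itemize}
\item it contains fewer than $c$ bad pairs;
\item every $j$ forms a bad pair with fewer than $c$ of its members;
\item for every $\{i,j\}$, fewer than $c$ of its members other than $i,j$ fail to serve $\{i,j\}$.
\end{itemize}
Split each team into $2c$ clusters of nearly equal size, placing the indices that occur in its bad pairs in different clusters. Then no cluster contains a bad pair. Put $\Delta=(K+1)^2$. For large $n$, every cluster has at least $c\Delta+c+2$ members.

\emph{Matrices.} Now let $\Lambda$ be any spectrum as in (i). Deal it into $N$ parts $\Sigma_i$ with $|\Sigma_i|=|B_i|$. These parts are $2$-balanced. Choose $(A_1,\dots,A_N)$ generically in $\prod_i\E(B_i,\Sigma_i)$. As $\Sigma_i$ has at least two distinct values, no off-diagonal entry vanishes identically on $\E(B_i,\Sigma_i)$. So $A_i\in\calS(H[B_i])$, and $A_i$ has the SSP because $B_i$ is a clique.

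By Lemma~\ref{lem:blocks}, $(A_i,A_j)$ is firmly rigid for every good pair, and $A_l$ mediates between $A_i$ and $A_j$ whenever $l$ serves $\{i,j\}$. Also $\dim\T(A_i,A_j)\le|B_i||B_j|\le\Delta$. Thus all hypotheses of Theorem~\ref{thm:assemble} hold, and $H$ strongly realizes $\Lambda$. By Theorem~\ref{thm:super}, so does $G$.
\end{proof}

Sparse random graphs have no large cliques. We use paths in their place, at the cost of a bound on the largest multiplicity.

\begin{theorem}\label{thm:sparse}
For every $0<\varepsilon<1$ there is $C_0$ with the following property. If $C_0\log n/n\le p\le1/(C_0^2\log n)$, then a.a.s.\ $G(n,p)$ strongly realizes every spectrum of size $n$ whose multiplicities satisfy
\[\sum_i m_i^2\le(1-\varepsilon)pn^2\qquad\text{and}\qquad\max_i m_i\le n\sqrt{\frac{p}{C_0\log n}} .\]
\end{theorem}

\begin{proof}
Put $\eta=\varepsilon/20$, $N=\lceil n\sqrt{p/(C_0\log n)}\,\rceil$ and $\ell=n/N$. For large $C_0$ and $n$ we have $p\ell\le\eta$ and $p\ell^2\ge\frac12C_0\log n$. We may assume that $G(n,p)$ contains the union of independent graphs $G_1=G(n,\eta p)$ and $G_2=G(n,(1-\eta)p)$. Since $\eta p\ge2\log n/n$, the graph $G_1$ a.a.s.\ has a Hamilton path \cite{KS}. Fix one.

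Consider two disjoint subpaths, each with $\lceil(1-\eta)\ell\rceil$ vertices. Build a matching of $G_2$ between them greedily, going through the vertices of the first. While the matching has fewer than $p\ell^2\le\eta\ell$ edges, at least $(1-2\eta)\ell$ vertices of the second are free. So each step succeeds with probability at least $(1-4\eta)p\ell$. As $(1-\eta)(1-4\eta)\ge1-\varepsilon/4$, the Chernoff bound shows that for large $C_0$ the matching reaches size $(1-\varepsilon/3)p\ell^2$ with probability at least $1-n^{-3}$. Hence a.a.s.\ any two disjoint subpaths with at least $(1-\eta)\ell$ vertices each are joined by a matching of this size.

Let $\Lambda$ be a spectrum as in the statement. For each distinct eigenvalue $\lambda$, of multiplicity $m\le N$, independently choose a uniformly random $m$-subset of $\{1,\dots,N\}$. Let $\Sigma_i$ be the set of eigenvalues that chose $i$. Both $|\Sigma_i|$ and $|\Sigma_i\cap\Sigma_j|$ are sums of independent indicators. The first has mean $\ell\ge p\ell^2$. The second has mean at most $\sum_s m_s^2/N^2\le(1-\varepsilon)p\ell^2$. By the Chernoff bound, some outcome satisfies
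\[|\Sigma_i|\ge(1-\eta)\ell,\qquad|\Sigma_i\cap\Sigma_j|\le(1-\varepsilon/2)p\ell^2\qquad\text{for all }i\ne j.\]
Cut the Hamilton path into subpaths $B_i$ with $|B_i|=|\Sigma_i|$. Let $H$ consist of these paths and the edges of $G_2$ between different $B_i$. Then $B_i$ and $B_j$ are joined in $H$ by a matching with more than $|\Sigma_i\cap\Sigma_j|$ edges.

The points at which $\Scl(H[B_i])$ and $\E(B_i,\Sigma_i)$ intersect transversally form an analytic manifold; compare \cite{Tomei}. It contains every matrix with spectrum $\Sigma_i$ that is diagonal apart from one $2\times2$ block on an edge of the path. Indeed, the eigenvalues are distinct, so any commuting matrix has the same block form. Rotations in adjacent coordinates now show that all diagonal matrices with spectrum $\Sigma_i$ lie in one connected component $\mathcal M_i$. They also show that no edge entry vanishes identically on $\mathcal M_i$. So a generic $A_i\in\mathcal M_i$ lies in $\calS(H[B_i])$ and has the SSP.

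Given $i\ne j$ and an edge $e$, take a matching of size $|\Sigma_i\cap\Sigma_j|$ between $B_i$ and $B_j$ in $H-e$. Choose diagonal matrices in $\mathcal M_i$ and $\mathcal M_j$ that place each common eigenvalue at both ends of its own matching edge. For this pair every element of $\T$ is supported on the matching, so the pair is rigid in $H-e$. By Lemma~\ref{lem:generic}, a generic choice of the $A_i$ makes all pairs firmly rigid. Apply Theorem~\ref{thm:assemble} with all pairs good, and then Theorem~\ref{thm:super}.
\end{proof}

Let $q(G)$ be the least number of distinct eigenvalues of a matrix in $\calS(G)$. Let $q_S(G)\ge q(G)$ be the least number among matrices with the SSP.

\begin{corollary}
The following hold a.a.s.\ for $G=G(n,p)$.
\begin{enumerate}
\item[(i)] If $0<p<1$ is fixed, then $q(G)\le q_S(G)\le\lfloor1/p\rfloor+1$. If $1/p$ is not an integer, then $q_S(G)=\lfloor1/p\rfloor+1$.
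\item[(ii)] If $np/\log n\to\infty$ and $p\log n\to0$, then $q_S(G)=(1+o(1))/p$.
\end{enumerate}
\end{corollary}

\begin{proof}
A list of $q$ multiplicities has $\sum m_i^2\ge n^2/q$, so \eqref{eq:count} gives the lower bounds. For the upper bounds take $q$ nearly equal multiplicities. In (i), use Theorem~\ref{thm:dense} with $q=\lfloor1/p\rfloor+1$. In (ii), use Theorem~\ref{thm:sparse} with $q=\lceil(1+2\varepsilon)/p\rceil$ and $\varepsilon$ arbitrarily small.
\end{proof}

\begin{example}
Taking $p=1/2$ gives statements about almost all labeled graphs. Almost every graph has $q(G)\le3$, and the three eigenvalues can be prescribed freely. Their multiplicities may be approximately $3n/5$, $n/5$ and $n/5$, in any order, since $(9+1+1)/25<1/2$. The proportions $2/3$, $1/4$ and $1/12$ are not realizable with the SSP, since their squares add up to more than $1/2$.
\end{example}

\begin{example}
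For fixed $p$, one eigenvalue can have multiplicity $(\sqrt p-o(1))n$, while all the others are simple and prescribed at will. For $p=1/2$ this is about $0.707n$, compared with the multiplicity $(0.5-o(1))n$ obtained in \cite{HHMS}.
\end{example}

\begin{remark}
Part (ii) of Theorem~\ref{thm:dense} concerns only matrices with the SSP. We have not proved that matrices without it obey the same bound in a typical graph. We also leave open whether the bound on $\max_i m_i$ in Theorem~\ref{thm:sparse} can be removed, what happens when $p\to0$ more slowly than that theorem allows, and whether $q(G(n,1/2))$ is typically $2$ or $3$.
\end{remark}

\end{document}
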